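\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Non-injective epimorphisms]{Non-injective surjective homomorphisms between algebras of operators on complemented subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Johnson, Phillips and Schechtman states that every algebra homomorphism from $\mc B(L_p)$ onto $\mc B(Y)$ is injective, where $1<p<\infty$ and $Y\ne0$. They asked whether complemented subspaces of $L_p$ inherit this property. We show that they do not. For each $p\neq2$ we construct a complemented subspace $X$ of $L_p$, isomorphic to $\ell_p(X)$, and a non-injective homomorphism from $\mc B(X)$ onto $\mc B(\ell_p)$.

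Along the way we obtain an infinite-dimensional complemented subspace of $L_p$ whose algebra of operators has a character. Hence a quotient of $\mc B(L_p)$ by a non-trivial closed ideal has a minimal idempotent, which answers a second question of the same authors.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Following Horv\'ath \cite{Hor}, a Banach space $X$ has the \emph{SHAI property} if, for every non-zero Banach space $Y$, every surjective algebra homomorphism $\mc B(X)\to\mc B(Y)$ is injective. This kind of rigidity underlies the work of Horv\'ath and Tarcsay \cite{HT}. They showed that a non-zero continuous representation of $\mc B(L_p)$ on a separable space is faithful \cite[Proposition~3.8]{HT}, and used this to extend Moln\'ar's perturbation theorem \cite{Mol} from Hilbert space to $L_p=L_p[0,1]$ for $1<p<\infty$. Johnson, Phillips and Schechtman \cite{JPS} proved the SHAI property for $L_p$ and for many of its complemented subspaces. They asked whether every complemented subspace of $L_p$ has it \cite[Problem~2.7]{JPS}, and whether the quotient of $\mc B(L_p)$ by a non-trivial closed ideal can contain a minimal idempotent \cite[Problem~1.8]{JPS}.

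The strongest published result in this direction is due to Konstantos \cite{Kon}, who established the SHAI property for all Bourgain--Rosenthal--Schechtman spaces and recorded the general question as open. Counterexamples were known outside this setting. For instance, Mankiewicz \cite{Man} constructed a superreflexive space whose algebra of operators has characters, and Horv\'ath \cite{Hor} found non-separable examples with $Y$ infinite-dimensional.

We answer both questions. Our main results are as follows.

\begin{Thm}\label{character}
Let $1<p<\infty$ and $p\ne2$. There are an infinite-dimensional complemented subspace $X_0$ of $L_p$ and a character $\chi$ on $\mc B(X_0)$ such that
\begin{equation}\label{normal}
\chi(AB)=\sum_{i=1}^\infty\chi(A_i)\chi(B_i)
\end{equation}
for all operators $A\colon\ell_p(X_0)\to X_0$ and $B\colon X_0\to\ell_p(X_0)$, with components $A_i,B_i\in\mc B(X_0)$.
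\end{Thm}

A character alone violates the SHAI property. Formula \eqref{normal} gives much more: the property can fail with an infinite-dimensional target, and for a space isomorphic to its own $\ell_p$-sum.

\begin{Thm}\label{main}
Let $1<p<\infty$ and $p\neq2$. There are a complemented subspace $X$ of $L_p$ with $X\simeq\ell_p(X)$ and a continuous, surjective algebra homomorphism
\[
\Theta\colon\mc B(X)\to\mc B(\ell_p)
\]
which vanishes on the compact operators. Moreover, $\Theta$ has a right inverse which is a continuous algebra homomorphism.
\end{Thm}

Part (1) of the next result answers the second question. Part (2) shows that the representation theorem \cite[Theorem~1.1]{HT} does not pass from $L_p$ to its complemented subspaces.

\begin{Prop}\label{consequences}
Let $1<p<\infty$ and $p\ne2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a non-zero, proper, closed ideal $\mc I$ of $\mc B(L_p)$ such that $\mc B(L_p)/\mc I$ contains a minimal idempotent.
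\item For $X$ as in Theorem~\ref{main}, the algebra $\mc B(X)$ has a continuous, unital, injective endomorphism which preserves rank one operators and is not surjective.
\end{enumerate}
\end{Prop}

The space $X_0$ has an unconditional finite-dimensional decomposition, and we prove that every operator is nearly scalar on most of its summands. Two mechanisms are combined. The summands are arranged in infinite \emph{patterns} of rows and columns, none of which can be imitated by the others. Each summand also carries its own irreducible representation of a Kazhdan group, embedded in $L_p$ so that bounded operators nearly intertwine the representations.

Several ideas come from earlier work. The norms are built from independent events as in Rosenthal's spaces \cite{Ros}. The use of rows and columns is suggested by Alspach's theorem that $X_p\otimes X_p$ is not complemented in any Bourgain--Rosenthal--Schechtman space, and his memoir \cite{Als} also studies the independent sums used below. Replacing operators by positive kernels through square functions is a standard technique; see \cite{Kal}. Random sets of all dyadic densities were used in \cite{ABLP}. Ozawa \cite{Oza} applied property~(T) to algebras of operators, and Kassabov \cite{Kas} obtained expanders from elementary matrices over non-commutative rings. Commuting samples of Pauli operators are familiar from stabiliser codes.

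Section~2 lists the results that we quote. Section~3 treats the two mechanisms separately. In Section~4 we define $X_0$, prove the three results above, and indicate what remains open.

\section{Preliminaries}

All Banach spaces are complex. Until the end of the proof of Theorem~\ref{character} we assume that $p>2$. We let $p'$ be the conjugate exponent and put
\[
\theta=1-2/p=2/p'-1,\qquad c=2+3/\theta .
\]
Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $p$. We write $[d]=\{1,\dots,d\}$. For an operator $Y$ on a finite-dimensional Hilbert space $H$, with values in any Hilbert space, $\|Y\|_\tau^2=\tr(Y^*Y)/\dim H$.

\subsection{Probabilistic inequalities}
Rosenthal's inequality \cite{Ros} states that independent random variables $g_i\ge0$ satisfy
\begin{equation}\label{ros}
\E\Big(\sum g_i\Big)^{p/2}\approx\Big(\sum\E g_i\Big)^{p/2}+\sum\E g_i^{p/2}.
\end{equation}
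The \emph{density} of an event $\mc A$ is $1_{\mc A}/\Pb(\mc A)$. Let $r\le10$, and let $\eta_{m,o}$, $m\in[r]$, be the densities of independent events of probabilities $\pi_{m,o}$. For a finite measure $\mu$ on tuples $o=(o_1,\dots,o_r)$, with marginals $\mu(o_J)$, applying \eqref{ros} to one coordinate at a time gives
\begin{equation}\label{iter}
\E\Big(\sum_o\mu(o)\prod_m\eta_{m,o_m}\Big)^{p/2}\lesssim\sum_{J\subseteq[r]}\sum_{o_J}\mu(o_J)^{p/2}\prod_{m\in J}\pi_{m,o_m}^{1-p/2}.
\end{equation}

Stein's inequality \cite{Ste} states that $(g_s)\mapsto(\E(g_s|\mc F_s))$ has norm $O(1)$ on $L_p(\ell_2)$ if the $\sigma$-algebras $\mc F_s$ are totally ordered by inclusion. The same then holds for $\mc F_s=\sigma(\mc G,\zeta_{n(s)})$, where $\mc G,\zeta_1,\zeta_2,\dots$ are independent. Indeed, this conditional expectation is the product of those for $\sigma(\mc G,\zeta_n:n\le n(s))$ and $\sigma(\mc G,\zeta_n:n\ge n(s))$.

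If $g$ is a centred Gaussian vector in a Hilbert-valued $L_t$-space, $t\in\{p',2,p\}$, then the moments of order $p'$, $2$ and $p$ of $\|g\|_t$ are comparable, and
\begin{equation}\label{gauss}
[g]_t:=(\E\|g\|_t^t)^{1/t}\approx\big\|(\E\|g(\cdot)\|^2)^{1/2}\big\|_t .
\end{equation}
We also use that $L_p(\ell_2)$ is isomorphic to a complemented subspace of $L_p$.

\subsection{Iterated limits}\label{limits}
Fix a free ultrafilter $\mc U$ on $\N$. For a bounded function on $\N^D$ we write $\lim_l=\lim_{l_1\to\mc U}\cdots\lim_{l_D\to\mc U}$. If $\lim_l1_Y(l)=1$, then $Y$ contains, for every $n$, a product of $D$ sets of size $n$. To see this, choose $n$ values of $l_1$ whose sections have limit $1$, intersect these sections, and repeat.

\subsection{Property (T)}\label{kazhdan}
For a unital ring $\mc R$, the group $\mathrm{EL}_3(\mc R)$ is generated by the elementary matrices $e_{ab}(y)$, $a\ne b$, $y\in\mc R$. By a theorem of Ershov and Jaikin-Zapirain \cite{EJ}, it has property~(T) whenever $\mc R$ is finitely generated and associative. We apply this to
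\[
\Gamma=\mathrm{EL}_3(\F_2\langle z_1,z_2,z_3\rangle),
\]
which is generated by the involutions $e_{ab}(1)$ and $e_{ab}(z_i)$. Thus, in every unitary representation, the distance from a vector $v$ to the invariant vectors is at most an absolute constant times $\max\|gv-v\|$, taken over these generators. Taking powers of the lazy random walk, we obtain for each $\varepsilon>0$ a finite list in $\Gamma$ whose average is, in every unitary representation, within $\varepsilon$ of the projection onto the invariant vectors.

Multiplication by a generator of the field $\F_{2^e}$ and the Frobenius map $\mathrm{Fr}$ together generate the ring $\mathrm{End}_{\F_2}(\F_{2^e})\cong M_e(\F_2)$. Sending $z_1,z_2,z_3$ to these two maps and $0$, we obtain a homomorphism from $\Gamma$ onto the group $\mathrm{GL}_{3e}(\F_2)$ of all additive automorphisms of $\F_{2^e}^3$.

\subsection{Pauli operators}
Let $W=\F_{2^e}^3$, with the $\F_2$-valued form $a\cdot b=\mathrm{Tr}\sum a_ib_i$. Linear algebra on $W$ is over $\F_2$, and transposes refer to this form. On $\ell_2(W)$ put $\sX(a)\delta_x=\delta_{x+a}$ and $\sZ(a)\delta_x=(-1)^{a\cdot x}\delta_x$. The \emph{Pauli operators} $\sX(v)\sZ(v')$ form an orthonormal basis for $\|\cdot\|_\tau$, and $\sX(a)\sZ(b)=(-1)^{a\cdot b}\sZ(b)\sX(a)$.

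\section{Some auxiliary results}

\subsection{Patterns}
For $j=1,2,\dots$ we choose, in this order, $\mu=\mu_j\in(0,1)$ and integers $S=S_j$ and $d=d_j\geq2$. For each non-empty proper subset $E$ of $[d]$ put
\[
\pi_E=\mu\sum_{u=1}^S2^{-u|E|}(1-2^{-u})^{d-|E|},\qquad M=\sum_E\pi_E,\qquad\gamma=\max_E\pi_E .
\]
As $d\to\infty$ we have $M\to\mu S$, while $\gamma\le\mu S(1-2^{-S})^d$. We can therefore arrange that:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\mu_j\le2^{-d_{j'}-3}$ for all $j'<j$;
\item $j\le M\le d$;
\item $\gamma^{1/2}$ is smaller than every number $\pi_E$ chosen for an index $j'<j$;
\item $2d^{4c+2}\gamma^{1/2}\le1$.
\end{enumerate}

A \emph{column} of pattern $j$ is a function $l\colon[j]\times[d]\to\N$; the coordinates are ordered lexicographically. A \emph{position} is a pair $(t,E)$ with $t\in[j]$ and $E$ as above. Its \emph{domain} is $([t-1]\times[d])\cup(\{t\}\times E)$. An \emph{edge} is a triple $s=(t,E,l)$. Its \emph{row} $i$ is the restriction of $l$ to the domain of $(t,E)$, and its \emph{root} is the pair consisting of $t$ and the restriction of $l$ to $[t-1]\times[d]$. The row has \emph{mass} $\pi_E$ and the column has mass $\gamma$. Objects belonging to different patterns are regarded as distinct.

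On a probability space $\Xi$ choose independent events, one for each row and each column of each pattern, with probabilities equal to the masses. Let $e_s$ be the product of the densities of the row event and the column event of $s$.

\begin{Lem}\label{chain}
The subsets of $[j]\times[d]$ admit a total preorder such that, if $U\preceq U'$, then the positions whose domains meet $U$ and miss $U'$ have total mass at most $4\mu$.
\end{Lem}

\begin{proof}
Let $t(U)$ be the least $t$ such that $U$ meets $\{t\}\times[d]$, and let $n(U)$ be the size of that intersection. Put $t(\emptyset)=\infty$ and $n(\emptyset)=0$. Declare $U\preceq U'$ if $t(U)>t(U')$, or if $t(U)=t(U')$ and $n(U)\le n(U')$. If the domain of $(t,E)$ meets $U$ and misses $U'$, then $t(U)\le t\le t(U')$, so the three numbers coincide. With $x_u=2^{-u}n(U')$, the mass in question is at most $\mu\sum_ux_ue^{-x_u}\le4\mu$.
\end{proof}

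Let $f$ be a finitely supported probability vector on the edges of pattern $j$, and put $e_f=\sum f(s)e_s$. We call $f$ \emph{$\lambda$-flat} if $\Pb(e_f>0)\le1/\lambda$, and $f$ gives weight at most $\lambda\pi_E$ to each row, $\lambda\gamma$ to each column and $\lambda\pi_E\gamma$ to each edge. Then $\lambda\geq 1$, and \eqref{iter} gives
\begin{equation}\label{flat}
\|e_f\|_{p/2}\lesssim\lambda^\theta .
\end{equation}

An \emph{$n$-box} is the set of edges $(t,E,l)$ in which $t$ is fixed, $E$ is arbitrary, the values of $l$ outside $\{t\}\times[d]$ are fixed, and its values on $\{t\}\times[d]$ run through a product of $d$ sets of size $n$. All edges of a box have the same root. We give them the weights $\pi_E/(Mn^d)$. A subset $F$ of the box is a \emph{test} if its normalised weights are $\lambda_F$-flat for a specified $\lambda_F$. With $n_0=\lceil1/(\gamma\min\pi_E)\rceil$ and $n\ge n_0$, the definition shows that the following are tests:
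\begin{itemize}
\item a single edge, with $\lambda=1/(\pi_E\gamma)$;
\item all edges of the box in one column, with $\lambda=1/\gamma$;
\item at least $n_0$ edges in one row, with $\lambda=1/\pi_E$;
\item at least $n_0$ edges with the same position, distinct rows and distinct columns, with $\lambda=1$;
\item the whole box, with $\lambda=1$.
\end{itemize}
Each row of the box contains at least $n$ of its edges and has weight at most $1/n$.

The next proposition says that a large box cannot be factored through other patterns, even with the help of a fixed finite probability space.

\begin{Prop}\label{transport}
Let $j\le J$ and $R\in\N$, and let $\Omega$ be a finite probability space. The following holds for all sufficiently large $n$. Consider an $n$-box in pattern $j$, with weights $f$, and a set $\mc R$ of at most $R$ rows. Let $a(s,\omega,s')$ and $b(s,\omega,s')$ be non-negative numbers, defined for $s$ in the box, $\omega\in\Omega$ and edges $s'$ of patterns $1,\dots,J$. Suppose that each $\lambda$-flat vector $f'$ on the box satisfies, on $\Omega\times\Xi$,
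\begin{equation}\label{hyp}
\Big\|\sum_{s,s'}f'(s)b(s,\cdot,s')e_{s'}\Big\|_{p/2}\le\lambda^\theta,\qquad
\Big\|\sum_{s,s'}f'(s)a(s,\cdot,s')e_{s'}\Big\|_{p'/2}\le\lambda^{-\theta}.
\end{equation}
Then
\[
\sum_sf(s)\,\E_\omega\sideset{}{'}\sum_{s'}\sqrt{ab}\,(s,\omega,s')\lesssim j^{-1/(2c+2)},
\]
where $\sum'$ runs over the edges which are not in pattern $j$ or whose row is in $\mc R$.
\end{Prop}

\begin{proof}
In this proof \emph{bounded} means bounded in terms of $p,j,J,R$ and $\Omega$. We assume that the points of $\Omega$ have positive probability. Put $\kappa=\sqrt{ab}$, and let $\nu$ be the measure $f(s)\Pb(\omega)\kappa(s,\omega,s')$ on triples. By \eqref{hyp} and H\"older's inequality, $\E_\omega\sum_{s'}\kappa\le1$ for each $s$. A statement holds \emph{$L$-typically} if it fails on a set of measure $O(1/L)$. Where $\kappa>0$, put $h=\sqrt{b/a}$ and $w=h^{-1/\theta}$.

We write $i,l$ for the row and column of $s$, and $i',l'$ for those of $s'$. A triple has four \emph{sites}:
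\[
z_0=\omega,\qquad z_1=(\omega,i'),\qquad z_2=(\omega,l'),\qquad z_3=(\omega,s').
\]
Each site $z$ determines an event in $\Omega\times\Xi$, whose probability $|z|$ has bounded reciprocal. For a test $F$ and $r\in\{0,1,2,3\}$, define $D_r^F(z)$ by
\begin{equation}\label{sites}
\nu\{s\in F,\ z_r=z\}=f(F)\,|z|\,D_r^F(z).
\end{equation}
We regard $D_r^F=D^F_r(z_r)$ as a function of the triple, and put $D^F=\max_rD_r^F$. Superscripts $s$, $i$ and $l$ refer to the tests given by the edge, its row and its column.

\smallskip\noindent\emph{Step 1: three general facts.} Let $L\ge4$. Given a family of disjoint tests, let $F$ denote the one containing $s$, if there is one.
\begin{enumerate}[label=(\alph*)]
\item $L$-typically, $L^{-c}\lambda_Fw\le D^F\le L^c\lambda_Fw$.
\item $L$-typically, $D_r^F\le LD_r^s$ for all $r$.
\item Let $L$ be bounded. Consider disjoint \emph{bundles}, each consisting of at least $n$ edges with the same position, any $n_0$ or more of which form a test with a constant $\lambda$ depending only on the bundle. Assign to each bundle a set of sites of bounded size. Then, $L$-typically, $D_r^s\le2L^c\lambda w$ whenever $z_r$ is assigned to the bundle of $s$.
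\end{enumerate}

To prove (a), lift $\nu$ to quadruples $(s,\omega,s',\xi)$ using the density $e_{s'}(\xi)$. Let $G_b$ and $G_a$ be the functions in \eqref{hyp} for the normalised weights of $F$, and define $G$ in the same way from $\kappa$. On $\{s\in F\}$, the marginal of $(\omega,\xi)$ has density $f(F)G$. Given $(\omega,\xi)$, the conditional means of $h$ and $1/h$ are at most $G_b/G$ and $G_a/G$. By Markov's inequality and \eqref{hyp}, $L$-typically,
\[
h\le LG_b/G,\quad 1/h\le LG_a/G,\quad G_b^{p/2}\le L\lambda_F^{p/2-1}G,\quad G_a^{p'/2}\le L\lambda_F^{p'/2-1}G .
\]
Eliminating $G_a$ and $G_b$ gives $h\le L^3(\lambda_F/G)^\theta$ and $1/h\le L^3(G/\lambda_F)^\theta$. That is,
\[
L^{-3/\theta}\le G/(\lambda_Fw)\le L^{3/\theta}.
\]
By independence, the conditional mean of $G$ given the triple is at most $\sum_rD_r^F$. So $G\le4LD^F$ holds $L$-typically. Conversely, let $G_z\le G$ be the sum of those terms of $G$ whose $r$th site is $z$. It is supported on an event of probability $|z|$. Hence the set where $s\in F$, $z_r=z$ and $G_z<D_r^F/L$ has measure at most $f(F)|z|D_r^F(z)/L$. Summing and using \eqref{sites}, we get $G\ge D^F/L$, $L$-typically. This proves (a).

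Fact (b) follows from \eqref{sites} by summing over the pairs $(s,z)$ with $D_r^s(z)<D_r^F(z)/L$.

For (c), let $R'$ bound the number of assigned sites, and put $\eta=1/(LR')$. By \eqref{sites}, the assigned sites with $D^s_r(z)<\eta$ carry measure at most $1/L$. The numbers $D_r^s(z)\le1/|z|$ are bounded. So each bundle splits into boundedly many cells on which, for each assigned site, $D_r^s(z)$ either stays below $\eta$ or varies by a factor of at most $2$. For large $n$, the cells with fewer than $n_0$ edges have total weight at most $1/L$. The other cells are tests $F$. For these we have $D_r^s\le2D_r^F$ at the remaining assigned sites, and (a) applies.

\smallskip\noindent\emph{Step 2: the rows used by a row of the box.} Take $L=d^2$, so that $2L^{2c+1}\le\gamma^{-1/2}$ by (P4). Let
\[
\mc O(i,\omega)=\{i':D_1^i(\omega,i')\ge\gamma^{-1/2}D_0^i(\omega)>0\}.
\]
By \eqref{sites}, these rows have total mass at most $\gamma^{1/2}$. In particular, their number is bounded.

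For $x\in[d]$, let $\mc O_x(l,\omega)$ be the union of the sets $\mc O(i,\omega)$ over the rows $i$ of the edges $(t,E,l)$ with $x\notin E$. Let $\mc C_x(l,\omega)$ consist of the rows each of whose coordinate--value pairs occurs in some member of $\mc O_x(l,\omega)$ from the same pattern. This set has bounded size, and it does not depend on the value $l(t,x)$.

Apply (c) to the bundles obtained from an edge with $x\in E$ by varying $l(t,x)$; here $\lambda=1$. Assign to such a bundle all sites $\omega$, and all sites $(\omega,i')$ with $i'\in\mc R\cup\mc C_x(l,\omega)$. Doing this for each $x$, we find that outside a set of measure $O(1/d)$,
\begin{equation}\label{lines}
D_0^s\le2L^cw,\qquad D_1^s\le2L^cw\quad\text{if }i'\in\mc R\cup\bigcup_{x\in E}\mc C_x(l,\omega).
\end{equation}

Next, call $(\omega,l')$ \emph{heavy} for $i$ if $\max(D_2^i,D_3^i)>D_0^i$ at some edge of $l'$. By \eqref{sites}, the number of heavy pairs is bounded, and each column has boundedly many edges. Apply (c) with the rows of the box as bundles, assigning all four sites of every point in a heavy pair. At such points we get, $L$-typically, $D^s\le2L^cw/\pi_E$. This is incompatible with the bound $D^s\ge L^{-c}w/(\pi_E\gamma)$ from (a). So, $L$-typically, the pair is not heavy, and $D^i=\max(D_0^i,D_1^i)$.

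By (a), (b) and \eqref{lines}, outside measure $O(1/d)$ we have $D^i\ge L^{-c}w/\gamma$ and $D_0^i,D_0^l\le2L^{c+1}w$. It follows that $D_1^i=D^i\ge\gamma^{-1/2}D_0^i$. By (b) again, $D_1^s\ge L^{-c-1}w/\gamma>2L^cw$. Hence all triples outside a set of measure $O(1/d)$ satisfy
\begin{equation}\label{regular}
i'\in\mc O(i,\omega),\qquad i'\notin\mc R\cup\bigcup_{x\in E}\mc C_x(l,\omega),\qquad D_0^l\le2L^{c+1}w .
\end{equation}
By (P3), such a row $i'$ does not belong to a pattern earlier than $j$.

\smallskip\noindent\emph{Step 3: later patterns.} Replace $a$ and $b$ by zero except on the triples which satisfy \eqref{regular} and have $s'$ in a pattern later than $j$. Keep the sets $\mc O$, $\mc O_x$ and $\mc C_x$ unchanged. Hypothesis \eqref{hyp}, the function $w$ and the last inequality in \eqref{regular} are preserved. It remains to show that the new measure $\nu$ is small.

On its support we have
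\begin{equation}\label{decode}
E=\{x\in[d]:i'\notin\mc C_x(l,\omega)\},
\end{equation}
because $x\notin E$ implies $i'\in\mc O_x(l,\omega)$. Thus $l$, $\omega$ and $i'$ determine $s$, and so
\begin{equation}\label{exclusive}
D_1^l=(\pi_E/M)D_1^s,\qquad D_3^l=(\pi_E/M)D_3^s .
\end{equation}

Fix $l$, $\omega$ and $l'$. We claim that the rows $i'$ of $l'$ which occur with these data in the support have total mass at most $1$. Let $U_x$ be the set of coordinates of $l'$ whose coordinate--value pairs occur in no member of $\mc O_x(l,\omega)$ from the pattern of $l'$. By \eqref{decode}, $x\in E$ if and only if the domain of $i'$ meets $U_x$. Order $[d]$ so that $U_x$ is non-decreasing for the preorder of Lemma~\ref{chain}. If $E$ is not a final segment, there are $x\in E$ and $x'\notin E$ with $U_x\preceq U_{x'}$. The rows occurring with this $E$ then have mass at most $2^{-d-1}$, by Lemma~\ref{chain} and (P1). There are at most $d$ final segments, and each accounts for mass at most $\gamma^{1/2}$. The total is at most $1/2+d\gamma^{1/2}\le1$, as claimed.

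Put $\Lambda=(M/2)^{1/(2c+2)}\le L$. We may assume that $\Lambda\ge4$, since otherwise the proposition is trivial. The claim and \eqref{sites} show that $D_2^l\le\Lambda D_3^l$ holds $\Lambda$-typically. Together with \eqref{regular}, \eqref{exclusive} and (a) for edges, this gives, $\Lambda$-typically,
\[
D^l\le\max\Big(2L^{c+1},\frac{\Lambda^{c+1}}{M\gamma}\Big)w<\Lambda^{-c}\frac w\gamma .
\]
By (a) for columns, the opposite inequality is also $\Lambda$-typical. So the new measure has total mass $O(1/\Lambda)$, and (P2) completes the proof.
\end{proof}

\subsection{Commuting samples}\label{samples}
Throughout this subsection and the next, $k\in\N$ is fixed. Take a list in $\Gamma$ as in Section~\ref{kazhdan}, with $\varepsilon=k^{-20}$. We shall choose a large even integer $N$, and then a much larger integer $e$. In particular, we require $2^{N/2}\ge k^{20}$ and $e\ge2N^2$. Let $W=\F_{2^e}^3$, and let $\alpha$ run through the images of our list in $\mathrm{GL}(W)$, counted with multiplicity.

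Let $\mathbb G=\mathrm{EL}_3(M_N(\F_2)[z])$ and $\mc L=M_N(\F_2)+zM_N(\F_2)$. The group $\mathbb G$ is a quotient of $\Gamma$, under a map which takes the generators into the six subgroups $e_{ab}(\mc L)$. Reduction modulo powers of $z$ shows that $\mathbb G$ has arbitrarily large finite quotients. Hence it has infinitely many inequivalent finite-dimensional irreducible unitary representations.

Fix a linear surjection $\vartheta\colon W\to\mc L$. Let $\varphi_3,\varphi_4\colon W\to\mathbb G$ be trivial, and let $\varphi_5,\dots,\varphi_{10}$ be the six homomorphisms $e_{ab}\circ\vartheta$. Choose distinct non-zero $c_3,\dots,c_{10}\in\F_{2^e}$. For each $m$ the operators $\sX(a)\sZ(c_ma)$, $a\in W$, commute, so suitable unimodular multiples $Y_m(a)$ of them form a representation of $W$. Given $\alpha$ and a unitary representation $\sigma$ of $\mathbb G$ on $H_\sigma$, define ten representations of $W$ on $\ell_2(W)\otimes H_\sigma$ by
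\begin{gather*}
U_1(a)=\sZ(\alpha a)\otimes I,\qquad U_2(a)=\sX(\alpha^{-T}a)\otimes I,\\
U_m(a)=Y_m(a)\otimes\sigma(\varphi_m(a))\quad(3\le m\le10).
\end{gather*}
Write $U_m(a)=\sum_{x\in W}(-1)^{a\cdot x}P_{m,x}$ for the spectral decomposition. If $\sigma$ is finite-dimensional, then $\|P_{m,x}\|_\tau^2=1/|W|$, because $U_m(a)$ has trace zero for $a\ne0$.

\begin{Lem}\label{sample}
Let $\delta>0$. If $N$ is large enough, and then $e$ is large enough, there are random subspaces $C_1,\dots,C_{10}$ of $W$ such that for all $\alpha$, all $\sigma$ and all $m\neq m'$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $U_m(C_m)$ commutes with $U_{m'}(C_{m'})$;
\item $\Pb(x\perp C_m)\le\delta$ for each non-zero $x\in W$;
\item $\E\avg_{a\in C_m,\,b\in C_{m'}}|\langle U_m(a)U_{m'}(b)v,v\rangle|^2\le\delta$ for each unit vector $v$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $K_1,K_2,K_3$ be independent, uniformly random subspaces of $\F_2^N$ of dimension $N/2$. Put $W_m=W$ for $m\le4$. If $\varphi_m=e_{ab}\circ\vartheta$, let $W_m$ consist of the $y\in W$ such that both coefficients of $\vartheta y$ have range in $K_a$ and vanish on $K_b$. Then all the groups $\varphi_m(W_m)$ commute, since the off-diagonal parts of their elements have zero products. Also $W_m\supseteq\ker\vartheta$, so $|W_m^\perp|\le2^{2N^2}$. If $Q\in M_N(\F_2)$ is non-zero, then $\tr(Q\,\cdot)$ annihilates the admissible coefficients only if $QK_a\subseteq K_b$. This has probability at most $2^{1-N/2}$. Therefore $\Pb(x\in W_m^\perp)\le2^{1-N/2}$ for $x\ne0$.

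For $m<m'$, the Pauli factors of $U_m(a)$ and $U_{m'}(b)$ commute if $Qa\cdot b=0$, where $Q$ is the appropriate one of
\[
I,\qquad\alpha,\qquad c_{m'}\alpha^{-T},\qquad(c_m+c_{m'})I .
\]
Let $\mc M$ be the family of all these maps. Its size is bounded independently of $e$. Each is a $3\times3$ matrix with entries $\sum_{|i|\le D}y_i\mathrm{Fr}^i$, where $y_i\in\F_{2^e}$ and $D$ depends only on the list in $\Gamma$. A non-zero entry of this form has at most $2^{2D}$ zeros. So every non-zero element of the $\F_2$-span of $\mc M$ has rank at least $e-2D$.

Fix $h\in\N$. For $m=1,\dots,10$ in turn, let $C_m$ be spanned by $h$ independent, uniformly random vectors from
\[
W_m\cap\{Qa:Q\in\mc M,\ a\in C_{m'},\ m'<m\}^\perp .
\]
Then (1) holds. Given the $K_a$ and the earlier generators, each generator is uniform on a subspace of codimension at most $h_0=2N^2+10h|\mc M|$.

The event $x\perp C_m$ has conditional probability $2^{-h}$ unless $x+\sum_aQ_aa\in W_m^\perp$. Here $a$ runs over the generators of the earlier subspaces and $Q_a\in\operatorname{span}\mc M$. There are at most $2^{10h|\mc M|}$ choices of $(Q_a)$. For a non-zero choice, consider the last generator with $Q_a\ne0$; this shows that the probability is at most $2^{2N^2+h_0+2D-e}$. Hence
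\[
\Pb(x\perp C_m)\le2^{-h}+2^{1-N/2}+2^{2h_0+2D-e}.
\]

For (3), represent $a$ and $b$ as uniformly random combinations of the generators. With probability at least $1-2^{1-h}$ neither combination is empty. For any two non-empty combinations, $(a,b)$ takes each value with probability at most $2^{2h_0}|W|^{-2}$. As $(a,b)$ runs through $W^2$, the first tensor factor of $U_m(a)U_{m'}(b)$ runs once through the Pauli operators, up to scalars. The second factor takes at most $2^{4N^2}$ values. For a fixed unitary $Y$ on $H_\sigma$, the partial trace of $(I\otimes Y)vv^*$ has Hilbert--Schmidt norm at most $1$. So the sum of $|\langle(Q\otimes Y)v,v\rangle|^2$ over all Pauli operators $Q$ is at most $|W|$. The quantity in (3) is therefore at most $2^{1-h}+2^{2h_0+4N^2}/|W|$. Choosing $h$ and $N$ large, and then $e$, finishes the proof.
\end{proof}

A \emph{label} is a pair $(\alpha,u)$, with $\alpha$ from our list and $u\in[k]^{10}$. Let $I_k$ be a set indexing the labels, and write $(\alpha_j,u_j)$ for the label of $j\in I_k$. A \emph{system} is a Hilbert space
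\[
H=\bigoplus_{j\in I_k}\ell_2(W)\otimes H_{\sigma_j},
\]
where the $\sigma_j$ are any unitary representations of $\mathbb G$, and the $U_m$ are formed with $\alpha_j$ on the $j$th summand. For $u\in[k]$, let $P_{m,u,x}$ equal $P_{m,x}$ on the summands with $u_j(m)=u$, and zero on the others. Put
\[
|v|_m=\Big(\sum_{u,x}\|P_{m,u,x}v\|^p\Big)^{1/p}\qquad(v\in H).
\]

Choose $C_1,\dots,C_{10}$ as in Lemma~\ref{sample}. Then, independently for all $m\in[10]$ and $u\in[k]$, form $A_{m,u}\subseteq W$ by including each coset of $C_m^\perp$ independently with probability $1/k$. These choices make up a finite probability space $\Omega_k$. For $\omega\in\Omega_k$ define $V(\omega)$ on the $j$th summand by
\[
V(\omega)=k^5\prod_{m=1}^{10}\ \sum_{x\in A_{m,u_j(m)}}P_{m,x}.
\]
The $m$th factor is a projection in the span of $U_m(C_m)$, so the factors commute. Consequently $V\colon H\to L_2(\Omega_k;H)$ is an isometry. Also $V(\omega)P_{m,u,x}=0$ unless $x\in A_{m,u}$, an event of probability $1/k$.

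\begin{Lem}\label{norm}
If $\delta$ is small enough in terms of $k$ and $p$, then for every system
\begin{equation}\label{upper}
\|Vv\|_p\lesssim\|v\|+k^{\theta/2}\sum_m|v|_m ,
\end{equation}
and the projection $VV^*$ has norm $O(1)$ on $L_p(\Omega_k;H)$.
\end{Lem}

\begin{proof}
Let $\|v\|=1$, and condition on the subspaces $C_m$. An outcome $o_m$ is a pair consisting of $u\in[k]$ and a coset of $C_m^\perp$. The corresponding projections commute, so $v$ induces a probability measure $\mu$ on the tuples $o$. The function $\|Vv\|^2$ has the form in \eqref{iter}, with all $\pi_{m,o}=1/k$.

We shall use that $\sum\mu(o)^{p/2}\le(\sum\mu(o)^2)^{(p-2)/4}$ for measures of mass at most $1$. For $m\ne m'$, Parseval's identity and Lemma~\ref{sample}(3), with Minkowski's inequality over the labels, give $\E\sum\mu(o_m,o_{m'})^2\le\delta$. So the expected terms of \eqref{iter} with $|J|\ge2$ tend to zero with $\delta$, uniformly in $v$.

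For $J=\{m\}$, call $(u,x)$ large if $\|P_{m,u,x}v\|^2>\delta^{1/4}$. By Lemma~\ref{sample}(2), the large pairs have distinct outcomes with probability at least $1-\delta^{1/2}$. The part $\mu'$ of $\mu(o_m)$ coming from the other pairs satisfies $\E\sum\mu'(o_m)^2\le\delta^{1/4}+\delta$. Thus
\[
\E\sum_{o_m}\mu(o_m)^{p/2}\le2^{p/2}|v|_m^p+o(1)\qquad(\delta\to0),
\]
uniformly in $v$. Since $k^{p/2-1}=(k^{\theta/2})^p$, inequality \eqref{upper} follows.

The map $F\mapsto(P_{m,u,x}V^*F)_{u,x}$ is contractive from $L_2(H)$ to $\ell_2(H)$. It has norm at most $k^{-1/2}$ from $L_\infty(H)$ to $\ell_\infty(H)$, because $VP_{m,u,x}$ is supported on an event of probability $1/k$. Interpolation gives $|V^*F|_m\le k^{-\theta/2}\|F\|_p$. As $\|V^*F\|\le\|F\|_p$, we conclude by \eqref{upper}.
\end{proof}

We now fix $\delta$, $N$ and $e$ so that both lemmas hold.

\subsection{Rigidity}
For each $j\in I_k$, let $(\sigma_s)$ be a countable family of pairwise inequivalent finite-dimensional irreducible unitary representations of $\mathbb G$. Put $H_s=\ell_2(W)\otimes H_{\sigma_s}$, and let $f_j$ be a finitely supported probability vector on the indices $s$. Let $\mc H_j$ be the Hilbert space of families $T=(T_{s's}\colon H_s\to H_{s'})$, where $f_j(s)>0$, with
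\[
\|T\|^2=\sum_sf_j(s)\sum_{s'}\|T_{s's}\|_\tau^2<\infty .
\]
The operators $U_m$ and $P_{m,x}$ act on $\mc H_j$ from both sides. The left action makes $\bigoplus_j\mc H_j$ a system. Let $\mc D_j$ be the subspace on which each $T_{ss}$ is scalar and $T_{s's}=0$ for $s'\ne s$.

\begin{Prop}\label{rigid}
Let $T_j\in\mc H_j$ for $j\in I_k$. Suppose that, for all $m$ and $x$ and every non-empty $I\subseteq I_k$ on which $u_j(m)$ is constant, the vector
\begin{equation}\label{vector}
v=(|W|/|I|)^{1/2}\,(T_jP_{m,x})_{j\in I}
\end{equation}
satisfies $\|Vv\|_{p'}\lesssim k^{-\theta/2}$. Then
\[
\avg_{j\in I_k}\dist(T_j,\mc D_j)^2\lesssim k^{-\theta/2}.
\]
\end{Prop}

\begin{proof}
Write $T\sim T'$ if $\avg_j\|T_j-T_j'\|^2\lesssim k^{-\theta/2}$.

\smallskip\noindent\emph{Step 1: $T$ is sparse.} By duality and \eqref{upper}, the vector \eqref{vector} satisfies
\begin{equation}\label{dual}
|\langle v,v'\rangle|\lesssim k^{-\theta/2}\|v'\|+\sum_{m'}|v'|_{m'}
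\end{equation}
for all $v'$. Taking $I=\{j\}$ and $v'=v$, we get
\begin{equation}\label{column}
\|T_jP_{m,x}\|^2\lesssim1/|W|,\qquad\text{and hence}\qquad\|T_j\|\lesssim1 .
\end{equation}
Now let $I$ consist of all labels with $u_j(m)=u$. Obtain $v'$ from $v$ by deleting the $O(k)$ components $P_{m,u,x'}v$ whose squared norm exceeds $1/k$. For $m'\ne m$, each value of $u_j(m')$ is taken by a fraction $1/k$ of $I$. So, by \eqref{column}, all components $P_{m',u',x'}v'$ have squared norm $O(1/k)$, for every $m'$. Thus $|v'|_{m'}\lesssim k^{-\theta/2}$, and \eqref{dual} gives $\|v'\|^2\lesssim k^{-\theta/2}$.

For $F\subseteq W^2$, define an orthogonal projection by $\Delta_m^FT=\sum_{(x,x')\in F}P_{m,x'}TP_{m,x}$. We have found sets $F_m\subseteq W^2$, each containing $O(k)$ pairs $(x,x')$ for every $x$, such that
\begin{equation}\label{sparse}
T\sim\Delta_m^{F_m}T\qquad(m\in[10]).
\end{equation}
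The sets $F_m$ depend on $u_j$, but \emph{not on $\alpha_j$}. In Steps 2 and 3 we average over $\alpha$ with $u_j$ fixed.

\smallskip\noindent\emph{Step 2: $T$ has few frequencies.} The component of $T$ on which conjugation by $U_m(a)$ acts as $(-1)^{a\cdot y}$ is
\[
T^{m,y}=\sum_xP_{m,x+y}TP_{m,x}.
\]
Let $n_m(y)$ be the number of $(x,x')\in F_m$ with $x+x'=y$. The set $S_m=\{y:n_m(y)>k^{-8}|W|\}$ has $O(k^9)$ elements. We claim that
\begin{equation}\label{freq}
T\sim\sum_{y\in S_m}T^{m,y}\qquad(m\ge3).
\end{equation}
Let $F=\{(x,x')\in F_m:x+x'\notin S_m\}$. By \eqref{column} and \eqref{sparse}, it suffices to prove that $\avg_\alpha\|\Delta_m^F\Delta_1^{F_1}\|^4\lesssim k^{-5}$.

We have $U_1(a)U_m(b)=(-1)^{\alpha a\cdot b}U_m(b)U_1(a)$, so $U_1(a)$ maps the range of $P_{m,x}$ onto that of $P_{m,x+\alpha a}$. Hence each $H_s$ has a new factorisation $\ell_2(W)\otimes H_s'$ in which $U_m(b)=\sZ(b)\otimes I$ and $U_1(a)=\sX(\alpha a)\otimes I$. Put $\beta=\alpha^{-T}$. The eigenvectors for $U_m$ are the $\delta_x$, and those for $U_1$ are $|W|^{-1/2}\sum_x(-1)^{x\cdot\beta y}\delta_x$. Thus $\|\Delta_m^F\Delta_1^{F_1}\|$ is the norm of the Gram matrix
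\[
Q=\big(|W|^{-1}(-1)^{x\cdot\beta y+x'\cdot\beta y'}\big)_{(x,x')\in F,\ (y,y')\in F_1}.
\]
For $Z\in W^2$ put
\[
h(Z)=|W|^{-1}\#\{(Y,Y')\in F_1^2:Y+Y'=Z\},\qquad g(Z)=|W|^{-2}\Big|\sum_{Y\in F}(-1)^{Y\cdot Z}\Big|^2 .
\]
Then $\|Q\|^4\le\tr\big((Q^*Q)^2\big)=|W|^{-1}\sum_Zh(Z)g(\beta Z)$. Counting and Parseval's identity give
\[
h\lesssim k,\qquad\sum h\lesssim k^2|W|,\qquad g\lesssim k^2,\qquad\sum g\lesssim k|W| .
\]
In particular $\|h\|_2\|g\|_2\lesssim k^3|W|$. Apply the defining property of our list to the action of $\Gamma$ on $\ell_2(W^2)$. This yields
\[
\avg_\alpha\|Q\|^4\lesssim k^{-17}+\sum_O\frac{h(O)g(O)}{|W|\,|O|},
\]
where $O$ runs over the five orbits of $\mathrm{GL}(W)$ on $W^2$, and $h(O)$, $g(O)$ denote sums over $O$.

The zero orbit and the orbit of linearly independent pairs each contribute $O(k^3/|W|)$. For $O=\{(0,y):y\ne0\}$ we have $h(O)\lesssim k^2$. For $O=\{(y,0):y\ne0\}$, Parseval's identity gives $g(O)\lesssim k^2$. These two orbits therefore contribute $O(k^4/|W|)$. Finally, for $O=\{(y,y):y\ne0\}$,
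\[
g(O)\le|W|^{-1}\sum_{y\notin S_m}n_m(y)^2\lesssim k^{-7}|W| ,
\]
and the contribution is $O(k^{-5})$. Since $|W|\ge k^{20}$, this proves \eqref{freq}.

\smallskip\noindent\emph{Step 3: the first tensor factor is trivial.} Return to the original factorisation, and expand $T$ orthogonally as $\sum_{y,y'}\sX(y)\sZ(y')\otimes T_{y,y'}$. For $m=1,2,3,4$, the $(y,y')$ term has frequency
\[
\alpha^Ty,\qquad\alpha^{-1}y',\qquad y'+c_3y,\qquad y'+c_4y,
\]
respectively. By \eqref{freq} for $m=3,4$, up to $\sim$ only $O(k^{18})$ pairs $(y,y')$ occur, and they do not depend on $\alpha$.

Fix $y\ne0$. By \eqref{column}, $\|\Delta_1^{F_1}T^{1,\alpha^Ty}\|^2\lesssim\psi(\alpha^Ty)$, where $\psi=n_1/|W|$ satisfies $0\le\psi\le1$ and $\sum\psi\lesssim k$. Since $\Gamma$ acts transitively on $W\setminus\{0\}$,
\[
\avg_\alpha\psi(\alpha^Ty)\lesssim k^{-20}k^{1/2}+k/|W|\lesssim k^{-19}.
\]
The projection $\Delta_1^{F_1}$ commutes with $T\mapsto T^{1,\alpha^Ty}$. Summing over the $O(k^{18})$ relevant $y$ and using \eqref{sparse}, we see that the terms with $y\ne0$ are negligible. The same argument with $m=2$ removes the terms with $y'\ne0$. Thus $T\sim T^0:=I\otimes T_{0,0}$.

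\smallskip\noindent\emph{Step 4: property \textup{(T)}.} The group $\mathbb G$ acts unitarily on the families of the form $I\otimes T_{0,0}$ by conjugation. For $m\ge5$, conjugation by $U_m(a)$ commutes with $T\mapsto T^0$ and acts on $T^0$ as $\varphi_m(a)$ does. By \eqref{freq}, up to $\sim$ the vector $T^0$ involves only $O(k^9)$ characters of each group $e_{ab}(\mc L)$.

Let $a,b,b'$ be distinct. The commutator of $e_{ab}(y)$ and $e_{bb'}(y')$, for $y\in M_N(\F_2)$ and $y'\in\mc L$, is $e_{ab'}(yy')$. The group $e_{ab'}(\mc L)$ commutes with both. Consider a subspace on which it acts by a non-trivial character. There the commutator is given by a bilinear form of rank at least $N$, because $y\mapsto y_0y$ has rank at least $N$ for each non-zero matrix $y_0$.

On this subspace let $\Pi$ and $\Pi'$ be the spectral projections for single characters of $e_{ab}(M_N(\F_2))$ and $e_{bb'}(\mc L)$. We have $\Pi e_{bb'}(y')\Pi=0$ unless $y'$ is in the radical of the form. Writing $\Pi'$ as an average over $y'$, we obtain $\|\Pi\Pi'\Pi\|\le2^{-N}$. Hence, up to $\sim$, the part of $T^0$ orthogonal to the $e_{ab'}(\mc L)$-invariant vectors has norm $O(k^{18}2^{-N/2})=O(1/k)$.

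So $T^0\sim gT^0$ for each generator $g$ of $\Gamma$. By Section~\ref{kazhdan}, $T^0\sim T'$ for some invariant family $T'$. Schur's lemma gives $T_j'\in\mc D_j$.
\end{proof}

\section{Proof of the main results}

\subsection{The space $X_0$}
Carry out Section~\ref{samples} for every $k$, taking $I_1,I_2,\dots$ to be consecutive intervals which partition $\N$. The edges of the patterns $j\in I_k$ form \emph{stage $k$}; note that $j\geq k$. To the edges $s$ of such a pattern assign pairwise inequivalent finite-dimensional irreducible unitary representations $\sigma_s$ of the group $\mathbb G$ of stage $k$. Put $H_s=\ell_2(W)\otimes H_{\sigma_s}$, and let $V_s$ be the restriction of $V$ to $H_s$, formed with the label $j$.

Let $\Omega=\prod_k\Omega_k$. We identify $H_s$ with a subspace of $L_p(\Omega\times\Xi;\bigoplus_sH_s)$ by
\[
x\longmapsto e_s(\xi)^{1/2}\,V_s(\omega_k)x .
\]
These embeddings are isometric for the $L_2$-norm, and their ranges are pointwise orthogonal. Let $X_0$ be the closed span of the $H_s$ in the $L_p$-norm. The $H_s$ form a $1$-unconditional decomposition of $X_0$. For $\mc K\subseteq\N$, let $P_{\mc K}$ be the contractive projection onto the stages in $\mc K$. Different stages depend on independent variables, so \eqref{ros} gives
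\begin{equation}\label{sum}
\|x\|_p\approx\|x\|_2+\Big(\sum_k\|P_{\{k\}}x\|_p^p\Big)^{1/p}.
\end{equation}
On a single stage the $L_\infty$-norm is at most a constant, depending on $k$, times the $L_2$-norm. So the norms of $L_{p'}$, $L_2$ and $L_p$ are equivalent there.

\begin{Lem}
The orthogonal projection onto $X_0$ is bounded on $L_p$. In particular, $X_0$ is isomorphic to a complemented subspace of $L_p[0,1]$.
\end{Lem}

\begin{proof}
The projection acts on $F=(F_s)$ in two steps. First take the conditional expectation of $F_s$ with respect to $\omega_k$ and the row and column events of $s$, and multiply it by the indicator of both events. This is bounded by Stein's inequality, applied in turn to the stages, the rows and the columns. The components belonging to different stages are now independent, so the equivalence \eqref{sum} holds for them. Then apply $VV^*$ in the variable $\omega_k$ to the component of stage $k$. By Lemma~\ref{norm}, this is bounded for both terms of \eqref{sum}.
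\end{proof}

We may therefore identify $X_0^*$ with the closed span of the $H_s$ in $L_{p'}$. An operator $T$ on $X_0$ has matrix entries $T_{s's}\colon H_s\to H_{s'}$, and its adjoint has entries $(T_{ss'})^*$. Put
\[
\tau_s(T)=\frac{\tr T_{ss}}{\dim H_s},\qquad\beta_s(T)^2=\sum_{s'}\|T_{s's}\|_\tau^2,\qquad\|T\|_{\to2}=\sup_{\|x\|_p\le1}\|Tx\|_2 .
\]

Let $g_s$ be independent complex Gaussian vectors in $H_s$ with covariance $I/\dim H_s$, and write $g_f=\sum f(s)^{1/2}g_s$. If $f$ is $\lambda$-flat, then
\begin{equation}\label{test}
[g_f]_p\lesssim\lambda^{\theta/2},\qquad[g_f]_{p'}\lesssim\lambda^{-\theta/2}.
\end{equation}
The second estimate is H\"older's inequality, and uses only that $\Pb(e_f>0)\le1/\lambda$. For the first, fix $\xi$ and apply \eqref{upper} to $v=((f(s)e_s(\xi))^{1/2}I_{H_s})_s$, with the norm $\|\cdot\|_\tau$ on each summand. We have $\|v\|^2=e_f(\xi)$ and $|v|_m\le|W|^{-\theta/2}\|v\|$. Now use \eqref{gauss} and \eqref{flat}.

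Since $\tau_s(T)=\E\langle Tg_s,g_s\rangle$, \eqref{test} gives $|\tau_s(T)|\lesssim\|T\|$. It also gives
\begin{equation}\label{beta}
\sum_sf(s)\beta_s(T)^2=[Tg_f]_2^2\lesssim\|T\|_{\to2}^2\le\|T\|^2\qquad\text{if $f$ is $1$-flat.}
\end{equation}

\subsection{The proof of Theorem~\ref{character}}
For a bounded function $\phi$ on the set $\mc S$ of all edges, define
\[
\mm_j(\phi)=\lim_l\sum_{t,E}\frac{\pi_E}{jM}\,\phi(t,E,l),\qquad\mm(\phi)=\lim_{k\to\mc U}\avg_{j\in I_k}\mm_j(\phi),
\]
where the first formula refers to pattern $j$. These are states on $\ell_\infty(\mc S)$.

Section~\ref{limits} has two consequences. First, if $\phi$ is real and $\mm_j(\phi)>\eta$, then there is a root such that, for every $n$, some $n$-box with that root has weights $f$ satisfying $\sum f(s)\phi(s)>\eta$. Secondly, a set of positive $\mm_j$-measure contains $n_0$ edges with the same position, distinct rows and distinct columns, and so supports a $1$-flat vector. By \eqref{beta}, there is thus a constant $C_0=C_0(p)$ such that, for every $T$ and $j$,
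\begin{equation}\label{tame}
|\tau_s(T)|\le\beta_s(T)\le C_0\|T\|_{\to2}\quad\text{outside an $\mm_j$-null set.}
\end{equation}

In the next two results $A,B\in\mc B(X_0)$ have norm at most $1$. We first show that the distant stages contribute little to $AB$.

\begin{Lem}\label{tail}
Let $j\in I_k$. There are integers $k(s)\ge k$, depending only on the root of $s$, such that
\[
\mm_j\big(|\tau_s(AP_{(k(s),\infty)}B)|\big)\lesssim j^{-\theta/2}.
\]
\end{Lem}

\begin{proof}
Call $s$ \emph{tame} if $\beta_s(B)\le C_0$. By \eqref{tame} we may ignore the other edges. Let $f_1,\dots,f_n$ be disjointly supported $\lambda_1$-flat vectors, and suppose that all $e_{f_r}$ vanish outside one event of probability $1/\lambda$. Let $Q_1,\dots,Q_n$ be the projections onto disjoint sets of stages. We claim that
\begin{equation}\label{split}
\frac1n\sum_r\sum_{s\text{ tame}}f_r(s)|\tau_s(AQ_rB)|\lesssim\lambda^{-\theta/2}\big(1+(\lambda_1/n)^{\theta/2}\big).
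\end{equation}
Indeed, the left-hand side equals $\E\langle Ay,g\rangle$, where
\[
y=\sum_r\sum_{s\text{ tame}}(f_r(s)/n)^{1/2}Q_rBg_s,\qquad g=\sum_r\sum_{s\text{ tame}}\epsilon_s(f_r(s)/n)^{1/2}g_s
\]
for suitable unimodular $\epsilon_s$. We have $[g]_{p'}\lesssim\lambda^{-\theta/2}$ and $[y]_2\le C_0$. By \eqref{sum} and \eqref{test}, $[y]_p\lesssim1+n^{1/p-1/2}\lambda_1^{\theta/2}$. This proves \eqref{split}.

Fix a position $(t,E)$ and the values of $l$ on $[t]\times[d]$. This fixes the row of $s=(t,E,l)$. Let $\rho(k')$ be the iterated limit, over the remaining coordinates, of
\[
1_{\{s\text{ tame}\}}\,|\tau_s(AP_{(k',\infty)}B)| .
\]
We show that $\rho(k')\le C\gamma^{\theta/2}$ for all large $k'$, with $C=C(p)$. Suppose not. For each fixed $s$ the displayed quantity tends to zero as $k'\to\infty$. So we can choose, inductively, distinct tame edges $s_1,s_2,\dots$ in this row and projections $Q_r$ onto disjoint intervals of stages with $|\tau_{s_r}(AQ_rB)|>C\gamma^{\theta/2}$. For large $C$ this contradicts \eqref{split}, applied with $\lambda=1/\pi_E$, $\lambda_1=1/(\pi_E\gamma)$ and $n\to\infty$.

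We can therefore choose $k=k_0<k_1<\dots<k_j$, where $k_t$ depends only on the values of $l$ on $[t]\times[d]$, such that $\rho(k_t)\le C\gamma^{\theta/2}$ for all $E$. Put $k(t,E,l)=k_{t-1}$. The stages beyond $k_t$ contribute $O(\gamma^{\theta/2})$ to the quantity in the lemma. For the stages in $(k_{t-1},k_t]$, fix a column $l$ and apply \eqref{split} with
\[
n=j,\qquad f_t(t,E,l)=\pi_E/M,\qquad Q_t=P_{(k_{t-1},k_t]},\qquad\lambda=\lambda_1=1/\gamma .
\]
Their contribution is $O(\gamma^{\theta/2}+j^{-\theta/2})$. Finally, $\gamma\le1/j$ by (P2) and (P4).
\end{proof}

\begin{Prop}\label{multiplicative}
We have $\mm\big(|\tau_s(AB)-\tau_s(A)\tau_s(B)|\big)=0$.
\end{Prop}

\begin{proof}
Fix $k$, and put $\phi(s)=|\tau_s(AP_{[1,k(s)]}B)-\tau_s(A)\tau_s(B)|$. By Lemma~\ref{tail}, it suffices to show that $\avg_{j\in I_k}\mm_j(\phi)\to0$ as $k\to\infty$. For each $j\in I_k$ choose a root such that, for every $n$, there is an $n$-box with this root whose weights $f_j$ satisfy
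\[
\sum_s f_j(s)\phi(s)>\mm_j(\phi)-1/k .
\]
On these boxes $k(s)$ is constant and does not depend on $n$. We take $n$ large at the end. Below, $C_k$ denotes constants which are independent of $n$ and of the parameter $\eta$.

For $s'$ in stage $k$ put $w(s')=\sum_j\sum_sf_j(s)\|A_{ss'}^*\|_\tau^2$. The norms of $L_2$ and $L_{p'}$ are equivalent on stage $k$, so $\sum w(s')\le C_k$. Given $\eta>0$, let $\mc R$ consist of the rows of $w$-weight at least $\eta$, together with all rows of the columns of $w$-weight at least $\eta$. Then $|\mc R|\le C_k/\eta$. Define $T_j\in\mc H_j$ by $T_{s's}=A_{ss'}^*$ if $s'$ lies in pattern $j$ and its row is not in $\mc R$, and by $T_{s's}=0$ otherwise.

We verify the hypothesis of Proposition~\ref{rigid}. Given $m$, $x$ and $I$, with $u_j(m)=u$ on $I$, consider
\[
g=\sum_{j\in I}\sum_s(|W|f_j(s)/|I|)^{1/2}P_{m,x}g_s .
\]
Then $[g]_2=1$, and $g$ vanishes unless $x\in A_{m,u}$. Hence $[A^*g]_{p'}\lesssim[g]_{p'}\lesssim k^{-\theta/2}$. Using \eqref{gauss} and dropping non-negative terms, we get
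\[
\Big\|\sum_{s'}\psi_{s'}e_{s'}\Big\|_{p'/2}\lesssim k^{-\theta},\quad\text{where}\quad
\psi_{s'}(\omega)=\frac{|W|}{|I|}\sum_{j\in I}\sum_sf_j(s)\|V_{s'}(\omega)T_{s's}P_{m,x}\|_\tau^2 .
\]
Here $\psi_{s'}\le C_kw(s')$, and $\psi_{s'}=0$ unless the row and the column of $s'$ both have weight less than $\eta$. Two functions $e_{s'}$ are independent unless the edges share a row or a column, and all are bounded by $C_k$. So, for each $\omega$, the variance of $\sum\psi_{s'}(\omega)e_{s'}$ is at most $C_k\eta$. Its mean is $\sum\psi_{s'}(\omega)=\|V(\omega)v\|^2$, with $v$ as in \eqref{vector}. If $\eta$ is small enough in terms of $k$, it follows that $\|Vv\|_{p'}\lesssim k^{-\theta/2}$. We fix such an $\eta$. Proposition~\ref{rigid} now gives
\begin{equation}\label{near}
\avg_j\dist(T_j,\mc D_j)\lesssim k^{-\theta/4}.
\end{equation}

Next fix $j$. For $s$ in its box and $s'$ in the stages up to $k(s)$, put
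\[
a(s,\omega,s')=\|V_{s'}(\omega)A_{ss'}^*\|_\tau^2,\qquad b(s,\omega,s')=\|V_{s'}(\omega)B_{s's}\|_\tau^2 .
\]
These depend only on the finite probability space $\Omega_1\times\dots\times\Omega_{k(s)}$. By \eqref{gauss} and \eqref{test}, applied to $A^*g_{f'}$ and $Bg_{f'}$, they satisfy \eqref{hyp} after division by a constant depending on $p$. Since $V_{s'}$ is an $L_2$-isometry, $|\tr(A_{ss'}B_{s's})|/\dim H_s\le\E_\omega\sqrt{ab}$. Put
\[
t(s)=\sum_{s'}\frac{\tr(T_{s's}^*B_{s's})}{\dim H_s}.
\]
For large $n$, Proposition~\ref{transport} yields
\[
\sum_sf_j(s)\,|\tau_s(AP_{[1,k(s)]}B)-t(s)|\lesssim k^{-1/(2c+2)}.
\]
The nearest element of $\mc D_j$ to $T_j$ has diagonal entries $\tr T_{ss}/\dim H_s$. This number is $\overline{\tau_s(A)}$ unless the row of $s$ is in $\mc R$, and such edges have total weight at most $|\mc R|/n$. By the Cauchy--Schwarz inequality and \eqref{beta},
\[
\sum_sf_j(s)\,|t(s)-\tau_s(A)\tau_s(B)|\lesssim\dist(T_j,\mc D_j)+|\mc R|/n .
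\]
Averaging over $j$, using \eqref{near} and taking $n$ large, we conclude that
\[
\avg_{j\in I_k}\mm_j(\phi)\lesssim k^{-\theta/4}+k^{-1/(2c+2)}+1/k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{character}]
Let $p>2$. The set $\mc N=\{\phi:\mm(|\phi|)=0\}$ is a proper closed ideal of $\ell_\infty(\mc S)$. Choose a character of $\ell_\infty(\mc S)$ which vanishes on $\mc N$, and let $\chi(T)$ be its value at $(\tau_s(T))_s$. Then $\chi$ is linear and unital, and it is multiplicative by Proposition~\ref{multiplicative}. By \eqref{tame},
\begin{equation}\label{L2}
|\chi(T)|\le C_0\|T\|_{\to2}.
\end{equation}

Let $A$ and $B$ be as in the theorem, and let $R_n$ be the projection of $\ell_p(X_0)$ onto the coordinates beyond $n$. We claim that $\|AR_n\|_{\to2}\to0$. Otherwise there are $\varepsilon>0$ and disjointly supported unit vectors $x_r\in\ell_p(X_0)$ with $\|Ax_r\|_2>\varepsilon$. Averaging over signs gives $\varepsilon n^{1/2}\le\|A\|n^{1/p}$ for all $n$, which is impossible. By \eqref{L2},
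\[
\chi(AB)-\sum_{i\le n}\chi(A_i)\chi(B_i)=\chi(AR_nB)\longrightarrow0 .
\]
This proves \eqref{normal}.

For $1<p<2$, take the dual of the space constructed for $p'$, with the character $T\mapsto\chi(T^*)$. Here $T^*$ is the Banach space adjoint.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}
Let $X=\ell_p(X_0)$. Then $X\simeq\ell_p(X)$, and $X$ is complemented in $\ell_p(L_p)\simeq L_p$. For $T=(T_{ab})\in\mc B(X)$, let $\Theta(T)$ be the scalar matrix $(\chi(T_{ab}))$. For finitely supported scalar sequences $x$ and $y$,
\[
\Big|\sum_{a,b}y_a\chi(T_{ab})x_b\Big|\le\Big\|\sum_{a,b}y_ax_bT_{ab}\Big\|\le\|y\|_{p'}\|T\|\,\|x\|_p ,
\]
since characters are contractive. So $\Theta$ maps $\mc B(X)$ contractively into $\mc B(\ell_p)$. Formula \eqref{normal}, applied to a row of one operator and a column of another, shows that $\Theta$ is multiplicative.

We may regard $X_0$ as a subspace of scalar $L_p$. By Fubini's theorem, $t\mapsto t\otimes I_{X_0}$ is then a continuous homomorphism from $\mc B(\ell_p)$ into $\mc B(X)$. It is a right inverse of $\Theta$, so $\Theta$ is surjective.

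The finite-rank operators on $X_0$ form a simple non-commutative algebra, so $\chi$ vanishes on them. As $X_0$ has the approximation property, $\chi$ vanishes on all compact operators. Hence so does $\Theta$. \qed

\subsection{The proof of Proposition~\ref{consequences}}
(1) Let $P$ be a projection of $L_p$ onto $X_0$, and identify $\mc B(X_0)$ with $P\mc B(L_p)P$. Put
\[
\mc I=\{T\in\mc B(L_p):\chi(PATBP)=0\text{ for all }A,B\in\mc B(L_p)\}.
\]
This is a closed ideal which contains the finite-rank operators and does not contain $P$. Multiplicativity of $\chi$ gives $PTP-\chi(PTP)P\in\mc I$ for every $T$. Thus the class $q$ of $P$ is non-zero and satisfies $q(\mc B(L_p)/\mc I)q=\mathbb Cq$. It is a minimal idempotent.

(2) Since $X=\ell_p(X_0)$ contains a complemented copy of $\ell_p$, we have $X\simeq X\oplus\ell_p$. The map $T\mapsto T\oplus\Theta(T)$ from $\mc B(X)$ to $\mc B(X\oplus\ell_p)$ is a continuous, unital, injective homomorphism. It preserves rank one operators because $\Theta$ annihilates them, and its range consists of diagonal matrices. \qed

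\begin{Rem}
We close with two comments on the hypotheses.
\begin{itemize}
\item The space $X$ is superreflexive, has an unconditional finite-dimensional decomposition and is isomorphic to $\ell_p(X)$. These conditions together therefore imply neither the SHAI property nor the faithfulness of non-zero separable representations. In particular, property $(\#)$ cannot be omitted from \cite[Theorem~1.4]{JPS}.
\item Problem~2.7 of \cite{JPS} also asks about complemented subspaces of $L_p$ which have an unconditional basis. Our argument depends on summands of large dimension, and it does not decide that case.
\end{itemize}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{ABLP} N.~Alon, A.~Bar-Noy, N.~Linial and D.~Peleg, \emph{A lower bound for radio broadcast}, J. Comput. System Sci. \textbf{43} (1991), 290--298.

\bibitem{Als} D.~E.~Alspach, \emph{Tensor products and independent sums of $\mc L_p$-spaces, $1<p<\infty$}, Mem. Amer. Math. Soc. \textbf{138} (1999), no.~660.

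\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain, \emph{Property \textup{(T)} for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{Hor} B.~Horv\'ath, \emph{When are full representations of algebras of operators on Banach spaces automatically faithful?}, Studia Math. \textbf{253} (2020), 259--282.

\bibitem{HT} B.~Horv\'ath and Zs.~Tarcsay, \emph{Perturbations of surjective homomorphisms between algebras of operators on Banach spaces}, arXiv:2003.04572.

\bibitem{JPS} W.~B.~Johnson, N.~C.~Phillips and G.~Schechtman, \emph{The SHAI property for the operators on $L^p$}, J. Funct. Anal. \textbf{282} (2022). Numbering as in arXiv:2102.03966.

\bibitem{Kal} N.~J.~Kalton, \emph{Lattice structures on Banach spaces}, Mem. Amer. Math. Soc. \textbf{103} (1993), no.~493.

\bibitem{Kas} M.~Kassabov, \emph{Universal lattices and unbounded rank expanders}, Invent. Math. \textbf{170} (2007), 297--326.

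\bibitem{Kon} K.~Konstantos, \emph{On the SHAI property of the Bourgain--Rosenthal--Schechtman spaces}, arXiv:2608.21297.

\bibitem{Man} P.~Mankiewicz, \emph{A superreflexive Banach space $X$ with $L(X)$ admitting a homomorphism onto the Banach algebra $C(\beta\N)$}, Israel J. Math. \textbf{65} (1989), 1--16.

\bibitem{Mol} L.~Moln\'ar, \emph{Stability of the surjectivity of endomorphisms and isometries of $\mc B(H)$}, Proc. Amer. Math. Soc. \textbf{126} (1998), 853--861.

\bibitem{Oza} N.~Ozawa, \emph{A note on non-amenability of $\mc B(\ell_p)$ for $p=1,2$}, Internat. J. Math. \textbf{15} (2004), 557--565.

\bibitem{Ros} H.~P.~Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Ste} E.~M.~Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Stud. 63, Princeton University Press, 1970.

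\end{thebibliography}

\end{document}
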